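\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\dist}{dist}
\def\al{\alpha}\def\om{\omega}\def\Om{\Omega}\def\la{\lambda}
\def\ep{\varepsilon}\def\vt{\vartheta}\def\vp{\varphi}
\def\dt{\partial_t}\def\R{\mathbb R}\def\np{\nabla^\perp}

\begin{document}

\title{A critical angle for the uniqueness of second grade fluids in polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the two-dimensional second grade fluid equations, including the $\al$--Euler equations, in a polygon with no-slip boundary conditions. Solutions with square integrable potential vorticity exist in every polygon and were known to be unique in convex ones. We prove that uniqueness holds for all data and forces if and only if no angle exceeds an explicit value $\om_c\approx247.4^\circ$. Beyond this value, a force which is smooth in time produces two solutions starting from rest. The polygon may have holes.
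\end{abstract}

\section{Introduction}

The motion of a planar second grade fluid is governed by
\begin{equation}\label{sg}
\dt(u-\al\Delta u)-\nu\Delta u+q\,u^\perp+\nabla\pi=f,\qquad \dive u=0,\qquad q=\curl(u-\al\Delta u),
\end{equation}
together with the conditions
\begin{equation}\label{bc}
u\big|_{\partial\Om}=0,\qquad u\big|_{t=0}=u_0.
\end{equation}
Here $u^\perp=(-u_2,u_1)$, and $\al>0$ and $\nu\geq0$ are fixed. For the physical background see \cite{DF,CGR}. The case $\nu=0$ gives the $\al$--Euler equations of \cite{HMR}.

The standard space for these equations is
\[
W=\{u\in H^1_0(\Om)^2\ ;\ \dive u=0,\ \curl(u-\al\Delta u)\in L^2(\Om)\}.
\]
We assume throughout that
\begin{equation}\label{data}
u_0\in W,\qquad f,\ \curl f\in L^1(0,T;L^2(\Om)).
\end{equation}
A \emph{solution} is a bounded, weakly continuous map $u:[0,T]\to W$ which satisfies \eqref{sg} in the sense of distributions and $u(0)=u_0$.

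In a smooth simply connected domain, global existence and uniqueness go back to \cite{CO}. For smooth domains with holes see \cite{BI}, and for measure-valued solutions see \cite{Ta}. Domains with corners were introduced in this theory by Girault and Scott \cite{GS1,GS2}, with finite elements in view. They solved the steady problem in Lipschitz domains and proved uniqueness for small data in convex polygons. The result for the evolution problem is the following.

\begin{theorem}[\cite{GSa}, see also \cite{CGR}]
Let $\nu>0$, $u_0\in W$ and $f,\curl f\in L^2((0,T)\times\Om)$. In a Lipschitz polygon, \eqref{sg}--\eqref{bc} has a solution. If the polygon is convex, the solution is unique.
\end{theorem}

Convexity is used to bound $\nabla u$ in $L^\infty$, and it is also assumed for uniqueness in the later works \cite{Be1,Be2}. This bound is false at a reentrant corner. Yet such corners occur in the most common test geometries, such as contractions \cite{PS}. As far as we know, uniqueness has neither been proved nor disproved in any non-convex polygon. We settle this question for all polygons.

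The answer involves the first two exponents of the Stokes problem in a sector of opening $\om\in(\pi,2\pi)$. Let $\sinc x=\frac{\sin x}x$. This function has a single critical point $\om_*\approx257.5^\circ$ in $(\pi,2\pi)$. Define $\la\in(\frac12,1)$ and $\mu>\la$ by
\begin{equation}\label{exponents}
\sinc(\la\om)=-\sinc\om,\quad \la\om\in(0,\pi),\qquad\qquad \sinc(\mu\om)=\sinc\om,\quad\mu\om\in(\pi,2\pi),
\end{equation}
where $\mu\ne1$ unless $\om=\om_*$. Both $\la\om$ and $\mu\om$ decrease on $(\pi,\om_*]$. Hence $2(\mu-1)-(1-\la)^2$ decreases strictly there, from $2$ to a negative value. It is negative on $[\om_*,2\pi)$, where $\mu\leq1$. So there is a unique angle $\om_c\in(\pi,\om_*)$ such that
\begin{equation}\label{crit}
\om\leq\om_c\quad\Longleftrightarrow\quad 2(\mu-1)\geq(1-\la)^2.
\end{equation}
Numerically $\om_c\approx247.4^\circ$, with $\la\approx0.593$ and $\mu\approx1.083$. By a polygon we mean a bounded connected open set whose boundary is a finite disjoint union of simple closed polygonal lines. Angles are measured inside the fluid.

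\begin{theorem}\label{main}
Let $\Om$ be a polygon, $\al>0$, $\nu\geq0$ and $T>0$.
\begin{itemize}
\item[(a)] If no angle of $\Om$ exceeds $\om_c$, then for all data satisfying \eqref{data} the problem \eqref{sg}--\eqref{bc} has exactly one solution.
\item[(b)] If some angle of $\Om$ exceeds $\om_c$, then there exist a force $f\in C^\infty([0,T];H^1(\Om))$ and two solutions with $u_0=0$ which do not coincide on any interval $(0,t)$.
\end{itemize}
\end{theorem}

Let us make three comments. First, the threshold is not one of the angles at which a regularity property is lost. The velocity behaves like $r^\la$ at every reentrant corner, so it is in general not even log-Lipschitz in case (a). A second non-Lipschitz term appears only beyond $\om_*$, which is larger than $\om_c$.

Second, uniqueness holds in a channel with $45^\circ$ or $60^\circ$ bends and fails in an L-shaped domain. In a rectangle containing a regular $n$-gon as an obstacle, it holds if and only if $n\geq6$.

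Third, the force is essential to our proof of (b). We do not know whether uniqueness can fail with $f=0$, and we do not consider the steady problem.

The proof of (a) does not use the energy method of the works above. The stream function of the leading singularity is a function $h$, and its flow is the translation of a conjugate coordinate $s$. In the variables $(h,s)$ this singularity disappears from the linearized flow, whatever its time-dependent coefficient. The rest of the velocity is Lipschitz for an anisotropic metric invariant under these translations when \eqref{crit} holds. Control of trajectories near corners is also the basis of the uniqueness results of \cite{LZ,AN} for the Euler equations, under conditions on the vorticity. No such condition is needed here.

When \eqref{crit} fails, the first two singularities can be combined to produce, at any small distance from the corner and with a small force, a horseshoe in the sense of Smale \cite{Sm}. We use it to amplify a perturbation and pass it to a larger scale. As in \cite{Vi,ABC}, one solution is prescribed and the force is defined from it. The idea that errors travel from small to large scales in finite time is due to Lorenz \cite{Lo}, and a cascade of this kind, with a different amplifier, is used in \cite{HQSZ} for the Navier--Stokes equations.

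Section \ref{s2} contains the vorticity formulation and the facts we need about corners. The flow is estimated in Section \ref{s3}, and (a) is deduced in Section \ref{s4}. Section \ref{s5} constructs the horseshoe, Section \ref{s6} carries out one step of the cascade, and Section \ref{s7} concludes the proof of (b).

\section{Notation and preliminary results}\label{s2}

We write $\|\cdot\|_p$ for the norm of $L^p(\Om)$, $d$ for the distance to $\partial\Om$, and we set $\kappa=\nu/\al$ and $g=\curl f$. The notation $A\lesssim B$ means $A\leq CB$, and $A\approx B$ means $A\lesssim B\lesssim A$.

Let $\Gamma_0,\dots,\Gamma_I$ be the components of $\partial\Om$, in any order. Divergence free fields in $H^1_0$ are of the form $u=\np\psi=(-\partial_2\psi,\partial_1\psi)$ with $\psi$ in
\[
Y=\{\psi\in H^2(\Om)\ ;\ \nabla\psi\in H^1_0,\ \psi\big|_{\Gamma_0}=0\}.
\]
Then $q=\Delta\psi-\al\Delta^2\psi$. Smooth elements of $Y$ which are locally constant near $\partial\Om$ form a dense subspace $Y_0$. The Hardy inequality and the Sobolev inequalities on Whitney squares give
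\begin{equation}\label{hardy}
\|v/d\|_2+\|d^{-1/2}v\|_4\lesssim\|\nabla v\|_2,\qquad |\vp(x)|\lesssim\dist(x,\Gamma_0)\|\vp\|_{H^2}
\end{equation}
for $v\in H^1_0$ and $\vp\in Y$.

We endow $Y$ with the scalar product $\langle\psi,\vp\rangle=\int\nabla\psi\cdot\nabla\vp+\al\Delta\psi\Delta\vp$. For $q\in Y'$ we define $Kq\in Y$ by $\langle Kq,\vp\rangle=-\int q\vp$ for all $\vp\in Y$. By \eqref{hardy},
\begin{equation}\label{K1}
\|Kq\|_{H^2}\lesssim\int_\Om\dist(x,\Gamma_0)\,|q|.
\end{equation}

The curl of \eqref{sg} is
\begin{equation}\label{vort}
\dt q+u\cdot\nabla q+\kappa q=\kappa\Delta\psi+g.
\end{equation}
Since $u/d\in L^2$, this equation remains valid in $\R^2$ after extension by zero. So it can be tested with any Lipschitz function, and the theory of DiPerna and Lions \cite{DL} applies to it.

To treat the holes we follow \cite{BI} and keep track of the circulations. Define $\gamma_i$ and $f_i$, $1\leq i\leq I$, by
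\[
\langle\psi,\vp\rangle+\int q\vp=\sum_i\gamma_i\,\vp\big|_{\Gamma_i},\qquad \int f\cdot\np\vp+\int g\vp=\sum_if_i\,\vp\big|_{\Gamma_i}\qquad(\vp\in Y).
\]
Then $\psi=Kq+\sum_i\gamma_i\psi^i$ for fixed functions $\psi^i\in Y$. Testing \eqref{sg} with $\np\vp$ and \eqref{vort} with $\vp\in Y_0$, we see that \eqref{sg} is equivalent to \eqref{vort} together with
\begin{equation}\label{circ}
\gamma_i'+\kappa\gamma_i=f_i.
\end{equation}

\begin{lemma}\label{exist}
In any polygon, and for all data satisfying \eqref{data}, there exists a solution. Every solution is bounded in $L^\infty(0,T;W)$ in terms of the norms of the data.
\end{lemma}

\begin{proof}
The $\gamma_i$ are given by \eqref{circ}. For $\psi\in C([0,T];Y)$, the linear equation \eqref{vort} has a unique solution $q\in L^\infty(0,T;L^2)$, and
\[
\|q(t)\|_2\leq\|q(0)\|_2+\int_0^t\kappa\|\Delta\psi\|_2+\|g\|_2,
\]
see \cite{DL}. With the Gronwall inequality, this gives the bound for solutions. The map $\psi\mapsto Kq+\sum\gamma_i\psi^i$ preserves the set $\{\|\psi(t)\|_{H^2}\leq Ae^{At}\}$ for $A$ large. It is compact, because $K:L^2\to Y$ is compact and \eqref{vort} gives weak equicontinuity in time. It is continuous by uniqueness for the linear equation. The Schauder theorem applies.
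\end{proof}

Near a vertex of angle $\om$ we use polar coordinates in which $\Om$ is the sector $\Sigma=\{|\theta|<\om/2\}$. The \emph{exponents} of the vertex are the roots of $\sin^2(z\om)=z^2\sin^2\om$ with $\operatorname{Re}z>0$, the root $z=1$ being discarded unless $\om=\om_*$. A \emph{singular function} of exponent $z$ is a biharmonic function $r^{1+z}\sum_l(\log r)^l\Phi_l(\theta)$, where the $\Phi_l$ are smooth and $\Phi_l=\Phi_l'=0$ at $\pm\om/2$. For a simple root there is one such function up to a factor, and it has no logarithm. Fix $\sigma\in[\frac34,1)$ such that no exponent of $\Om$ has real part $1+\sigma$. The following facts are classical. See \cite{Ko,BR,Gr} for (i) and \cite{Da,KMR} for (ii).

\begin{theorem}\label{kond}
(i) Let $\psi\in Y$ with $\Delta^2\psi\in L^2$. Then $\psi$ is $H^4$ up to the boundary away from the vertices. Near a vertex, $\psi$ is the sum of a constant, of finitely many singular functions with $\operatorname{Re}z<1+\sigma$, and of a remainder $\psi_R$ with $r^{j-3-\sigma}\nabla^j\psi_R\in L^2$ for $0\leq j\leq4$. All coefficients and norms are bounded by $C(\|\Delta^2\psi\|_2+\|\psi\|_{H^2})$.

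(ii) If $\om<\pi$, all exponents have real part larger than $1$. If $\om>\pi$, the numbers $\la$ and $\mu$ are exponents and all the others have real part larger than $\mu$. The root $\la$ is simple, and so is $\mu$ if $\om\neq\om_*$.
\end{theorem}

By the Sobolev inequality on dyadic annuli, $\psi_R$ is $C^{2,\sigma}$ up to the boundary and $|\nabla^2\psi_R|\lesssim r^\sigma$. Thus $\psi$ is $C^2$ up to the boundary except at the reentrant vertices. Since $\la>\frac12$, we also have $\psi\in H^{5/2}\subset C^{1,1/2}$.

Interpolating with parameter $\frac25$ between $K:Y'\to H^2$ and $K:L^2\to H^{5/2}$, and using $[Y,L^2]_{2/5}\subset H^{6/5}\subset L^\infty$, we obtain
\begin{equation}\label{K2}
\|Kq\|_{C^{1,1/5}}\lesssim\|Kq\|_{H^{11/5}}\lesssim\|q\|_1.
\end{equation}

We finally introduce coordinates in a reentrant sector $\Sigma$. The singular function of exponent $\la$ is $h=r^{1+\la}F(\theta)$, where
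\[
F(\theta)=\cos\tfrac{(1-\la)\om}2\cos((1+\la)\theta)-\cos\tfrac{(1+\la)\om}2\cos((1-\la)\theta).
\]
The derivative of $F(\theta)/\cos((1-\la)\theta)$ is a negative function times $\sin2\la\theta+\la\sin2\theta$. The latter vanishes at $0$ and $\om/2$. Its derivative $4\la\cos((1+\la)\theta)\cos((1-\la)\theta)$ changes sign once on $(0,\om/2]$ and is negative at $\om/2$. Hence $F>0$ inside and $F''(\pm\om/2)>0$. In other words, $F/\xi^2$ is analytic and positive on $[-\om/2,\om/2]$, where
\[
\xi=\tfrac{\om^2}4-\theta^2\approx\frac dr.
\]
Define
\[
a=\frac{1-\la}{1+\la},\qquad s=h^a\varsigma(\theta),\qquad\varsigma(\theta)=\frac1{1+\la}\int_0^\theta F^{-1-a},\qquad m=\frac{r^{1-\la}}\xi.
\]
Then $\np h\cdot\nabla s=1$, and $(h,s)$ is an analytic area preserving diffeomorphism of $\Sigma$ onto $(0,\infty)\times\R$. The function $h$ is even in $\theta$, and $s$ is odd. For any $\psi$, the flow of $\np\psi$ reads
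\begin{equation}\label{ham}
\dot s=\partial_h\psi,\qquad\dot h=-\partial_s\psi.
\end{equation}
The definitions give
\begin{equation}\label{geom}
h\approx r^{1+\la}\xi^2,\qquad m\approx|s|+h^a,\qquad hm^2\approx r^{3-\la},\qquad d^2\approx h\,r^{1-\la}.
\end{equation}

\section{Main estimate}\label{s3}

In this section no angle exceeds $\om_c$, and $u=\np\psi$ is a solution. Constants may depend on its norm in $L^\infty(0,T;W)$. Near a reentrant vertex we write
\[
\psi=\text{const}+c(t)h+\Psi,
\]
where $c$ is bounded and $\Psi$ contains the other singular functions and $\psi_R$. We put $\beta_0=\frac{1-\la}2$.

\begin{lemma}\label{horn}
In a region $\{m\leq C\}$ close to a reentrant vertex,
\begin{equation}\label{hsder}
|\partial_h^j\partial_s^l\Psi|\lesssim h^{1+\beta_0-j}\,m^{2\beta_0-l},\qquad1\leq j+l\leq2.
\end{equation}
\end{lemma}

\begin{proof}
Let $D_1=r\partial_r$ and $D_2=\xi\partial_\theta$. We have
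\[
m\partial_s=(1+\la)\frac F{\xi^2}D_2-\frac{F'}\xi D_1,\qquad(1+\la)h\partial_h=D_1-(1-\la)s\partial_s,
\]
and
\begin{equation}\label{Dh}
|D_ih|\lesssim h,\qquad|D_im|+|D_is|\lesssim m.
\end{equation}
Therefore $h^jm^l|\partial_h^j\partial_s^l\Psi|$ is bounded by a constant times the sum of the $|D_i\Psi|$ and $|D_iD_{i'}\Psi|$.

Set $\la_0=1+\frac12(1-\la)^2<\frac98$. By \eqref{crit} we have $\mu\geq\la_0$. By Theorem \ref{kond}(ii), the singular functions in $\Psi$ contribute $O(r^{1+\la_0}\xi^2)$ to this sum.

For the remainder we have $|\nabla^2\psi_R|\lesssim r^\sigma$ and $|\nabla\psi_R|\lesssim r^\sigma d$. Moreover $\partial_r^2\psi_R$ vanishes on the sides, so $|\partial_r^2\psi_R|\lesssim d^\sigma$. Hence $\psi_R$ contributes $O(r^{2+\sigma}\xi^\sigma)$. Now $m\lesssim1$ means $\xi\gtrsim r^{1-\la}$, and
\[
1+\sigma-\la_0\geq\tfrac58\geq(1-\la)(2-\sigma).
\]
So this contribution is also $O(r^{1+\la_0}\xi^2)$. Finally $\la_0-\la=(3-\la)\beta_0$, and \eqref{geom} gives $r^{1+\la_0}\xi^2\approx h(hm^2)^{\beta_0}$.
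\end{proof}

The velocity is $C^1$ in space inside $\Om$. Let $X_{t,t'}(x)$ be the position at time $t$ of the particle which is at $x$ at time $t'$.

\begin{proposition}\label{flow}
There exists $T_0>0$ such that, for $|t-t'|\leq T_0$, the map $X_{t,t'}$ is an area preserving $C^1$ diffeomorphism of $\Om$ and
\begin{equation}\label{flowest}
|\nabla X_{t,t'}(x)|\lesssim d(x)^{-1/2}\,d(X_{t,t'}(x))^{-1/2}.
\end{equation}
\end{proposition}

\begin{proof}
Consider a trajectory on a time interval of length at most $T_0$, and a tangent vector $v(t)$ carried by the linearized flow. In each of the three cases below $d$ stays bounded away from $0$ along the trajectory, which gives the first assertion.

Near each reentrant vertex let $\Upsilon=|s|+h^a$. Fix $\Upsilon_0$ so small that Lemma \ref{horn} applies in $\{\Upsilon\leq2\Upsilon_0\}$. In this region $h^a\lesssim m\lesssim1$. Since $2\beta_0=1-\la$ and $a\la\leq\beta_0\leq a$, relation \eqref{hsder} gives
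\begin{equation}\label{hess}
\begin{gathered}
|\partial_h\Psi|\lesssim1,\qquad|\partial_s\Psi|\lesssim h,\\
|\partial_h^2\Psi|\lesssim h^{\beta_0-1},\qquad|\partial_h\partial_s\Psi|\lesssim1,\qquad|\partial_s^2\Psi|\lesssim h^{1-\beta_0}.
\end{gathered}
\end{equation}

\emph{Case 1: the trajectory meets $\{\Upsilon\leq\Upsilon_0\}$.} By \eqref{ham} and \eqref{hess}, $|\dot s|\lesssim1$ and $|\dot h|\lesssim h$. If $T_0$ is small, the trajectory remains in $\{\Upsilon\leq2\Upsilon_0\}$ and $h$ changes by a bounded factor. The components $v^s=v\cdot\nabla s$ and $v^h=v\cdot\nabla h$ satisfy
\[
\dot v^s=\partial_h^2\Psi\,v^h+\partial_h\partial_s\Psi\,v^s,\qquad\dot v^h=-\partial_h\partial_s\Psi\,v^h-\partial_s^2\Psi\,v^s.
\]
The coefficient $c(t)$ does not appear. By \eqref{hess}, the norm
\[
|v|_*=|v^s|+h^{\beta_0-1}|v^h|
\]
changes by a bounded factor as well.

From \eqref{Dh} we get $|v|_*\lesssim|v|/d$. The fields $h\partial_h$ and $m\partial_s$ have length $O(r)$, so
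\[
|v|\lesssim r\,(|v^h|/h+|v^s|/m)\lesssim rh^{-a}|v|_*.
\]
If $r',d'$ denote the values at the end point, we find $|\nabla X|\lesssim r'h^{-a}/d$. By \eqref{geom},
\[
r'\lesssim h^{\frac1{3-\la}},\qquad d'\lesssim h^{\frac{2-\la}{3-\la}},\qquad d\gtrsim h^{\frac1{1+\la}}.
\]
Therefore
\[
(dd')^{1/2}|\nabla X|\lesssim h^{\frac{4-\la}{6-2\la}-\frac{3-2\la}{2+2\la}}\lesssim1,
\]
because for $\la>\frac12$ the first fraction exceeds $\frac7{10}$ and the second is less than $\frac23$.

\emph{Case 2: Case 1 does not hold, but the trajectory comes within a small fixed distance $r_1$ of a reentrant vertex.} As $u$ is bounded, $r\leq2r_1$ throughout if $T_0$ is small. As $\Upsilon>\Upsilon_0$, we have $\xi\lesssim r^{1-\la}$. So the trajectory stays close to one side. Take Cartesian coordinates with $x_1\approx r$ along this side and $x_2=d\lesssim x_1^{2-\la}$.

For $j+l\leq2$, the derivative $\partial_1^j\partial_2^l$ of a singular function is $O(x_1^{\la-1-j}x_2^{2-l})$. The remainder satisfies $|\nabla\psi_R|\lesssim x_2$, $|\nabla^2\psi_R|\lesssim1$ and $|\partial_1^2\psi_R|\lesssim x_2^\sigma$. Hence
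\[
|\partial_1\psi|\lesssim x_2,\quad|\partial_2\psi|\lesssim x_1,\quad|\partial_1^2\psi|\lesssim x_1^{1-\la},\quad|\partial_1\partial_2\psi|\lesssim1,\quad|\partial_2^2\psi|\lesssim x_1^{\la-1}.
\]
It follows that $x_1$, $x_2$ and $x_1^{1-\la}|v_1|+|v_2|$ change by bounded factors. Thus $|\nabla X|\lesssim x_1^{\la-1}\lesssim(dd')^{-1/2}$.

\emph{Case 3: the trajectory stays at distance at least $r_1$ from the reentrant vertices.} Then $|\nabla u|\lesssim1$ and $|u|\lesssim d$ along it, so $|\nabla X|\lesssim1$.
\end{proof}

\section{Uniqueness up to the critical angle}\label{s4}

We prove Theorem \ref{main}(a). Existence is given by Lemma \ref{exist}. Let $u$ and $\tilde u$ be two solutions with the same data, and put $\vt=\tilde q-q$. By \eqref{circ} they have the same circulations, so $w=\tilde u-u=\np K\vt$. We have
\[
\dt\vt+u\cdot\nabla\vt+\kappa\vt=-\dive(\tilde qw)+\kappa\Delta K\vt,\qquad\vt(0)=0.
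\]
Let $t\leq T_0$ and $\vp\in Y_0$, and set $\vp_{t'}=\vp\circ X_{t,t'}$, where $X$ is the flow of $u$. This function is Lipschitz in $(t',x)$, since its gradient is compactly supported in $\Om$. Testing with $e^{\kappa(t'-t)}\vp_{t'}$ gives
\[
\Bigl|\int\vt(t)\vp\Bigr|\leq\int_0^t\!\!\int_\Om|\tilde q|\,|w|\,|\nabla\vp_{t'}|+\kappa|\Delta K\vt|\,|\vp_{t'}|.
\]
By \eqref{flowest}, the preservation of area and \eqref{hardy},
\[
\int_\Om|\tilde q|\,|w|\,|\nabla\vp_{t'}|\lesssim\|\tilde q\|_2\,\|d^{-1/2}w\|_4\,\|d^{-1/2}\nabla\vp\|_4\lesssim\|K\vt\|_{H^2}\|\vp\|_{H^2}.
\]
Taking the supremum over $\vp$, we find
\[
\|K\vt(t)\|_{H^2}\lesssim\int_0^t\|K\vt(t')\|_{H^2}\,dt'.
\]
So $u=\tilde u$ on $[0,T_0]$, and on $[0,T]$ by iteration.\qed

\section{Construction of a horseshoe}\label{s5}

From now on the origin is a vertex of angle $\om>\om_c$, and $\Gamma_0$ is the component of $\partial\Om$ which contains it. Set
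\[
\beta=\frac{\mu-\la}{3-\la}>0.
\]
The inequality $2(\mu-1)<(1-\la)^2$ is equivalent to each of the inequalities
\begin{equation}\label{super}
2\beta<1-\la,\qquad\qquad\beta(1-\la)>\mu-1.
\end{equation}

A singular function of exponent $\mu$ is $H=r^{1+\mu}F_2(\theta)$, with
\[
F_2(\theta)=\frac{\sin\frac{(\mu-1)\om}2\sin((\mu+1)\theta)-\sin\frac{(\mu+1)\om}2\sin((\mu-1)\theta)}{\mu-1},
\]
extended by continuity if $\mu=1$. Since $\om$ and $\mu\om$ lie in $(\pi,2\pi)$,
\[
F_2''(\om/2)=-4\mu\,\sin\tfrac{(\mu+1)\om}2\;\frac{\sin\frac{(\mu-1)\om}2}{\mu-1}\neq0.
\]
With $e=\frac{1+\mu}{1+\la}$ we have $H=h^eG(s/h^a)$, where $G$ is smooth, odd, and $G\circ\varsigma=F_2F^{-e}$. Near $\theta=\om/2$, the function $F_2F^{-e}$ equals $\xi^{2-2e}$ times a non-vanishing analytic function. Up to an additive constant, $\varsigma$ equals $\xi^{-1-2a}$ times a positive analytic function. As $e-1=\beta(1+2a)$, there is a constant $g_0\neq0$ such that
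\begin{equation}\label{asym}
\partial_h^j\partial_s^lH=\partial_h^j\partial_s^l\bigl(g_0h^{1+\beta}s^{2\beta}\bigr)+o(s^{2\beta-l})\quad\text{as }s\to+\infty,
\end{equation}
for $j+l\leq2$, uniformly for $h$ near $1$. Since $2\beta<\frac12$, it follows that $G'$ is a non-zero element of $L^2(\R)$.

By \eqref{super} we can fix $\delta\in(0,\frac{1-\la}2)$ with $\beta(1-\la-2\delta)+1-\mu\geq2\delta$. For small $\rho>0$ let
\[
S=\rho^{-(1-\la-2\delta)},\qquad\ep=S^{-\beta},
\]
so that $S\to\infty$ and $\ep\to0$ as $\rho\to0$, and
\begin{equation}\label{budget}
S\rho^{1-\la}=\rho^{2\delta},\qquad\ep\rho^{1-\mu}\leq\rho^{2\delta}.
\end{equation}
The \emph{coordinates of scale $\rho$} of a point $x$ are
\[
s=s(x/\rho),\qquad p=\frac{h(x/\rho)-1}\ep.
\]
We have $dx=\rho^2\ep\,ds\,dp$. On a set
\begin{equation}\label{region}
\{|s|\leq2S,\ |p|\leq C\}
\end{equation}
this change of variables and its inverse have derivatives $O(\rho^{-C})$. By \eqref{geom}, on this set
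\begin{equation}\label{dsmall}
r\lesssim\rho S^{\frac2{3-\la}}\to0,\qquad d\lesssim\rho S^{\frac{1-\la}{3-\la}}\leq\rho^{9/10}.
\end{equation}

A \emph{move} is the time one map of the field $\np(c_1h+c_2H)$, with constants $|c_1|+|c_2|\leq\rho^\delta$, written in the coordinates of scale $\rho$.

We now describe the model horseshoe. Let
\[
Q=[-1,1]^2,\qquad V_\pm=\{z\in Q\ ;\ |z_1\mp\tfrac12|\leq\tfrac13\}.
\]
Choose smooth functions with $\Phi_1=\pm\frac12$ on $\pm[1,5]$ and $\Phi_2=\mp3$ on $\pm[\frac13,\frac23]$. Let $M$ be the map $z\mapsto(6z_1,z_2/6)$, followed by $z\mapsto(z_1,z_2+\Phi_1(z_1))$ and then by $z\mapsto(z_1+\Phi_2(z_2),z_2)$. Then
\begin{equation}\label{M}
M(z)=\bigl(6z_1\mp3,\ \tfrac16z_2\pm\tfrac12\bigr)\quad\text{on }V_\pm.
\end{equation}

\begin{lemma}\label{moves}
Let $M_0$ be the map $M$ or an affine map of determinant $1$. Let $\eta>0$ and let $\mathcal B\subset\R^2$ be a ball. There exist $l\in\mathbb N$ and $C$ such that, for all small $\rho$, some composition of $l$ moves is $\eta$-close to $M_0$ in $C^1(\mathcal B)$. During these moves the trajectories issued from $\mathcal B$ stay in \eqref{region}, and the differential of the flow in the coordinates $(s,p)$ is bounded by $C$.
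\end{lemma}

\begin{proof}
In the variable $x/\rho$, a move is the time one map of $\np(A_1h+A_2H)$ with $A_1=c_1\rho^{\la-1}$ and $A_2=c_2\rho^{\mu-1}$. By \eqref{budget}, all $A_1=O(S)$ and $A_2=O(\ep)$ are allowed. By \eqref{ham} the equations are
\[
\dot s=A_1+A_2\,\partial_hH(1+\ep p,s),\qquad\dot p=-\ep^{-1}A_2\,\partial_sH(1+\ep p,s).
\]
Let $\mathcal G$ be the set of maps of the plane which are limits in $C^1_{loc}$, as $\rho\to0$, of compositions of a fixed number of moves with the bounds stated in the lemma. This set is stable under composition, and so is its closure $\overline{\mathcal G}$ in $C^1_{loc}$. We must show that $M_0\in\overline{\mathcal G}$.

Taking $A_2=0$ gives the translations in $s$, exactly. Taking $A_1=0$ and $A_2=-\ep y$ with $y\in\R$ gives the limit $(s,p)\mapsto(s,p+yG'(s))$. Combining the two, we obtain
\begin{equation}\label{kick}
(s,p)\mapsto(s,p+\Phi(s))
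\end{equation}
for any linear combination $\Phi$ of translates of $G'$. These combinations are dense in $C^\infty(\R)$. Indeed, the Fourier transform of a compactly supported distribution is entire, so its product with the transform of $G'\in L^2\setminus\{0\}$ can vanish only if the distribution is zero. Hence $\overline{\mathcal G}$ contains \eqref{kick} for all smooth $\Phi$.

Next, translate $s$ by $S$, apply the move with
\[
A_2=\ep y,\qquad A_1=-\ep y\,\partial_hH(1,S)=O(S^\beta),
\]
and translate back. This amounts to the time one map of
\[
\dot s=\ep y\bigl[\partial_hH(1+\ep p,S+s)-\partial_hH(1,S)\bigr],\qquad\dot p=-y\,\partial_sH(1+\ep p,S+s).
\]
We have $\ep^2S^{2\beta}=1$ and $S^{2\beta-1}\to0$. By \eqref{asym}, this field converges in $C^1_{loc}$ to $(yg_0\beta(1+\beta)p,0)$. So $\mathcal G$ contains all the shears $(s,p)\mapsto(s+yp,p)$.

These shears, the translations in $s$ and the maps \eqref{kick} with $\Phi$ affine generate the affine maps of determinant $1$. Conjugating \eqref{kick} by a rotation exchanges the two variables. Therefore $M\in\overline{\mathcal G}$.
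\end{proof}

\section{Amplification from one scale to the next}\label{s6}

In the rest of the paper all circulations $\gamma_i$ and $f_i$ are zero. A solution is then a solution of \eqref{vort} with $\psi=Kq$. Constants are independent of $\rho$.

Let $E_\pm=\{\frac14\leq\pm s\leq1,\ |p|\leq1\}$ in the coordinates of scale $\rho$, and let
\[
B(\rho)=\exp(-2\log^2\rho).
\]
We say that $\vt\in L^2$ is \emph{prepared at scale $\rho$} if
\begin{equation}\label{prep}
\rho B(\rho)\leq\|\vt\|_1\leq\rho^{-1}B(\rho),\qquad\int_{E_+}\vt-\int_{E_-}\vt\geq(1-\rho^{5/6})\|\vt\|_1.
\end{equation}
We first show that the velocity of such a function can be detected at a larger scale.

\begin{lemma}\label{read}
There exists $c_0\in(0,1)$ with the following property. Let $\rho_1$ be small and let $\vt$ be prepared at scale $\rho_1$. Then there are $\rho\in[2\rho_1,3\rho_1]$, $s_0\in[-1,1]$ and $\iota=\pm1$ such that $w=\np K\vt$ satisfies, in the coordinates of scale $\rho$,
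\begin{equation}\label{readeq}
\iota\,w\cdot\nabla p\geq\frac{c_0}\ep\|\vt\|_1,\qquad|w|\leq\frac\rho{c_0}\|\vt\|_1\qquad\text{on }\{|s-s_0|\leq2c_0,\ |p|\leq2/c_0\}.
\end{equation}
\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples along which $c_0\to0$, $\rho_1\to0$ and $\ep/c_0\to0$. Write $\vt=\vt_1+\vt_2$, where $\vt_1$ is the restriction of $\vt$ to $E_+\cup E_-$.

We have $\|\vt_2\|_1\leq\rho_1^{5/6}\|\vt\|_1$, and $\nabla K\vt_2$ vanishes on the boundary. By \eqref{K2}, for $|x|\lesssim\rho_1$,
\[
|\nabla K\vt_2|\lesssim\rho_1^{\frac15+\frac56}\|\vt\|_1=o(\rho_1\|\vt\|_1).
\]
So $\vt_2$ is negligible in \eqref{readeq}.

By \eqref{K1}, the functions $y\mapsto(K\vt_1)(\rho_1y)/(\rho_1^2\|\vt\|_1)$ have second derivatives bounded in $L^2$. They vanish on the sides together with their gradients. A subsequence converges weakly in $H^2_{loc}(\Sigma)$ to a solution of
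\[
-\al\Delta^2\Psi=\mathfrak m,
\]
where $\mathfrak m$ is a measure carried by the arc $\mathcal A=\{h=1,\ |s|\leq1\}$. By \eqref{prep}, $\mathfrak m(\{s>0\})-\mathfrak m(\{s<0\})=1$. By interior regularity the convergence is smooth in $\Sigma\setminus\mathcal A$, and $\Psi$ is analytic in this connected set.

If $\partial_s\Psi$ vanished on an open set, it would vanish in $\Sigma\setminus\mathcal A$. Then $\Psi$ would be even in $\theta$, and so would $\mathfrak m$, which is false. Hence $\partial_s\Psi(y_0)\neq0$ at some point $y_0$ with $2^{1+\la}<h(y_0)<3^{1+\la}$ and $|s(y_0)|<1$.

Take $\rho=\rho_1h(y_0)^{1/(1+\la)}$ and $s_0=s(\rho_1y_0/\rho)$. In the variable $x/\rho_1$, the rectangle in \eqref{readeq} shrinks to $y_0$. By \eqref{ham}, $\ep\,w\cdot\nabla p/\|\vt\|_1$ converges uniformly on it to a non-zero constant, while $w/(\rho\|\vt\|_1)$ stays bounded. So \eqref{readeq} holds far enough in the sequence, a contradiction.
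\end{proof}

\begin{proposition}\label{step}
Let $\rho_1$ be small and let $\vt_0$ be prepared at scale $\rho_1$. There exist $\rho\in[2\rho_1,3\rho_1]$, a time $T_\rho\leq2/\log^2\rho$ and $g\in C_c^\infty((0,T_\rho);L^2)$ such that:
\begin{itemize}
\item $\|\dt^jg\|_2\leq C_j\rho^{\delta/2}$ for all $j\geq0$;
\item equation \eqref{vort} has a solution $\bar q$ with $\bar q(0)=\bar q(T_\rho)=0$;
\item for every solution $q$ of \eqref{vort} with $q(0)=\vt_0$, the function $q(T_\rho)$ is prepared at scale $\rho$.
\end{itemize}
\end{proposition}

\begin{proof}
Take $\rho$, $s_0$, $\iota$ from Lemma \ref{read}. Write $B=B(\rho)$ and $N=\|\vt_0\|_1$. Since $2\rho_1\leq\rho\leq3\rho_1$ and $4\log2>2$, relation \eqref{prep} gives
\begin{equation}\label{NB}
\rho^CB\leq N\leq\rho B.
\end{equation}
We use the parameters
\[
k=\log\frac1\rho,\qquad\tau=\exp(-k^{5/4}),\qquad n=\lfloor k^{3/2}\rfloor,\qquad\ell=(3/5)^n.
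\]
Each of $\rho$, $\tau$, $e^{-n}$, $B$ is smaller, for small $\rho$, than any fixed power of the preceding one.

We shall prescribe $\bar\psi=K\bar q$ and $\bar u=\np\bar\psi$, and define $g$ by \eqref{vort}. The differences $\vt=q-\bar q$ and $w=u-\bar u=\np K\vt$ then satisfy
\begin{equation}\label{diff}
\dt\vt+u\cdot\nabla\vt+\kappa\vt=R,\qquad R=-w\cdot\nabla\bar q+\kappa\Delta K\vt.
\end{equation}
In our construction $R\in L^1_{t,x}$. By \cite{DL}, $\vt$ is continuous in $L^1$ and
\begin{equation}\label{L1}
\frac d{dt}\|\vt\|_1+\kappa\|\vt\|_1\leq\|R\|_1.
\end{equation}
For a Lipschitz function $\vp(t,x)$ with $|\vp|\leq1$ we also have
\begin{equation}\label{test}
\frac d{dt}\int\vt\vp+\kappa\int\vt\vp=\int R\vp+\int\vt\,(\dt\vp+u\cdot\nabla\vp).
\end{equation}
So $D=\|\vt\|_1-\int\vt\vp\geq0$ satisfies
\begin{equation}\label{defect}
D'\leq\|R\|_1-\int R\vp+\Bigl|\int\vt\,(\dt\vp+u\cdot\nabla\vp)\Bigr|.
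\end{equation}

\emph{Step 1: the strips of the horseshoe.} Fix $\eta>0$ small compared with $c_0$. By Lemma \ref{moves}, there are compositions of moves $A_\rho$ and $M_\rho$ which are $\eta$-close in $C^1$, on a large ball, to $(s,p)\mapsto(c_0p,-s/c_0)$ and to $M$. We use
\[
z=A_\rho(s-s_0,p)
\]
as coordinates, and we regard functions of $z$ as functions of $x$. The square $Q$ corresponds to a part of the rectangle in \eqref{readeq}. There $|\nabla s|\lesssim\rho^{-1}$ and $|\nabla p|\lesssim(\rho\ep)^{-1}$. It follows from \eqref{readeq} that any field $w$ with $\|w-w(0)\|_\infty=o(\rho N)$ satisfies
\begin{equation}\label{wcone}
\iota\,w\cdot\nabla z_1\approx N/\ep,\qquad|w\cdot\nabla z_2|\leq\tfrac12|w\cdot\nabla z_1|\qquad\text{on }Q.
\end{equation}

Let
\[
\Lambda=\{z\in Q\ ;\ M_\rho^j(z)\in V_+\cup V_-\text{ for }0\leq j<n\},
\]
and let $Z$ be the first component of $M_\rho^n$. By \eqref{M}, on $V_\pm$ the transpose of $DM_\rho$ preserves the cone $\{|y_2|\leq y_1\}$ and multiplies $y_1$ by a factor between $5$ and $7$. Therefore
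\begin{equation}\label{Zcone}
0<\partial_{z_1}Z\leq7^n,\qquad|\partial_{z_2}Z|\leq\partial_{z_1}Z\qquad\text{on }\Lambda.
\end{equation}

An arc in $\{|z_2|\leq1\}$ which joins $z_1=-1$ to $z_1=1$ contains two disjoint subarcs crossing $V_-$ and $V_+$. Their images under $M_\rho$ contain arcs of the same type. By induction, each horizontal segment across $Q$ contains $2^n$ disjoint segments in $\Lambda$ on which $Z$ goes from $-1$ to $1$.

We choose four functions in $C_c^\infty(-1,1)$ with values in $[-1,1]$:
\begin{itemize}
\item $\zeta\geq0$ equal to $1$ on $[-\frac12,\frac12]$, and $\tilde\zeta\geq0$ equal to $1$ on the support of $\zeta$;
\item $\chi$ even, non-increasing on $\R_+$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,1)$;
\item $\tilde\chi$ odd, non-negative on $\R_+$, equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac12,\frac34]$.
\end{itemize}
Thus $-\chi'\tilde\chi=|\chi'|$. Define
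\[
\Theta=\zeta(z_2)\chi(Z)\mathbf 1_\Lambda,\qquad\vp_0=\tilde\zeta(z_2)\tilde\chi(Z)\mathbf 1_\Lambda.
\]
These functions are smooth. Indeed, $M_\rho$ sends the vertical sides of $V_\pm$ outside $\{|z_1|\leq1\}$, and it sends $V_\pm$ into $\{|z_2|<1\}$. So every point of the closed set $\Lambda$ with $|z_2|<1$ and $|Z|\leq1$ is an interior point. We have
\begin{equation}\label{J}
\|\nabla\Theta\|_\infty+\|\nabla\vp_0\|_\infty\leq\rho^{-C}7^n,\qquad J:=\int_\Lambda\zeta(z_2)\,|\chi'(Z)|\,\partial_{z_1}Z\,dz\geq2^n.
\end{equation}

\emph{Step 2: the reference solution on $[0,\tau]$.} Let $\mathcal E$ be the fundamental solution of $\Delta^2$, multiplied by a cutoff function equal to $1$ near $0$. Set
\[
\Xi=-\al^{-1}\ell^2\,\mathcal E(\cdot/\ell)*\Theta\in C_c^\infty(\Om).
\]
Since $\Delta^2\mathcal E$ differs from the Dirac mass by a smooth function, and $\nabla^3\mathcal E\in L^1$, we have $\Delta\Xi-\al\Delta^2\Xi=\Theta+\Theta_1$ with
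\[
\|\Theta_1\|_\infty+\|\Delta\Xi\|_\infty\lesssim1,\qquad\|\nabla\Theta_1\|_\infty\lesssim\ell^{-1},\qquad\|\nabla\Xi\|_\infty\lesssim\ell^3.
\]
Fix $b_0\in C_c^\infty(0,1)$, non-negative and of integral $1$. We take
\[
\bar\psi=b(t)\,\Xi,\qquad b(t)=\frac{\iota B}{\rho^2NJ}\,\frac1\tau\,b_0\Bigl(\frac t\tau\Bigr).
\]
By \eqref{NB} and \eqref{J}, $\int|b|\leq\rho^{-C}2^{-n}$. The force is
\[
g=b'(\Theta+\Theta_1)+b^2\,\np\Xi\cdot\nabla(\Theta+\Theta_1)+\kappa b\,(\Theta+\Theta_1-\Delta\Xi).
\]
Hence
\[
\|\dt^jg\|_\infty\leq C_j\tau^{-j-2}\rho^{-C}\bigl(2^{-n}+4^{-n}\ell^37^n\bigr)\leq C_j'\rho.
\]

\emph{Step 3: the perturbation on $[0,\tau]$.} Consider the largest interval $[0,t_*]\subset[0,\tau]$ on which $\|\vt\|_1\leq\rho^{-1}B$. There $\|w\|_\infty\lesssim\|\vt\|_1$ by \eqref{K2}, and $u$ and $\bar q$ are bounded.

We test \eqref{diff} with $Ky$, where $\|y\|_\infty\leq1$, and write $w\cdot\nabla\bar q=\dive(\bar qw)$. Since $K$ is symmetric, we obtain $\|K\vt(t)-K\vt_0\|_1\lesssim\tau\rho^{-1}B$. We combine this with \eqref{K2} and the interpolation inequality
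\[
\|\nabla\phi\|_\infty\lesssim\|\phi\|_1^{1/16}\|\phi\|_{C^{1,1/5}}^{15/16}.
\]
By \eqref{NB}, the result is
\[
\|w(t)-w(0)\|_\infty\lesssim\tau^{1/16}\rho^{-1}B=o(\rho N).
\]
So \eqref{wcone} holds on $[0,t_*]$. By \eqref{Zcone}, $\iota\,w\cdot\nabla Z\approx(N/\ep)\,\partial_{z_1}Z$ on $\Lambda$.

Split $R=R_0+R_1$, with
\[
R_0=-b\,\zeta(z_2)\,\chi'(Z)\,(w\cdot\nabla Z)\,\mathbf 1_\Lambda.
\]
As $b$ has the sign of $\iota$ and $dx=\rho^2\ep\,dz$, we have
\begin{equation}\label{R0}
R_0\vp_0=|R_0|,\qquad\|R_0\|_1\approx|b|\,\rho^2NJ=\frac B\tau\,b_0\Bigl(\frac t\tau\Bigr).
\end{equation}
The other terms satisfy $\|R_1\|_1\lesssim(1+|b|\rho^{-C}\ell^{-1})\|\vt\|_1$. Therefore
\[
\int_0^{t_*}\|R_1\|_1\lesssim\bigl(\tau+\rho^{-C}(5/6)^n\bigr)\rho^{-1}B\leq\rho B.
\]
Now \eqref{L1} gives $\|\vt\|_1\lesssim B$ on $[0,t_*]$, so $t_*=\tau$.

Since $7\cdot(3/5)^3<2$, we also have
\[
\int_0^\tau\Bigl|\int\vt\,u\cdot\nabla\vp_0\Bigr|\lesssim B\rho^{-C}7^n\bigl(2^{-n}\ell^3+B\bigr)\leq\rho B.
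\]
We use \eqref{test} and \eqref{defect} with $\vp=\vp_0$, together with \eqref{R0} and $D(0)\leq2N\leq2\rho B$. This yields
\begin{equation}\label{mid}
\int\vt(\tau)\vp_0\approx B,\qquad D(\tau)\lesssim\rho B.
\end{equation}

\emph{Step 4: the reference solution on $[\tau,T_\rho]$.} Let $T_\rho=\tau+k^{-2}$. On this interval we perform in succession the translation of $s$ by $-s_0$, the moves of $A_\rho$, and $n$ times the moves of $M_\rho$. There are $O(n)$ moves. Each is given a subinterval of equal length, on which
\[
\bar\psi=\varpi(t)\,\chi_0(r)\,(c_1h+c_2H).
\]
Here $\varpi$ is $b_0$ rescaled to the subinterval, with integral $1$, and $\chi_0$ is a fixed cutoff function equal to $1$ near the vertex and with small support. By \eqref{dsmall}, $\chi_0=1$ on the set \eqref{region}. The $j$-th derivatives of $c_1\varpi$ and $c_2\varpi$ are bounded by $C_j(nk^2)^{j+1}\rho^\delta\leq C_j'\rho^{\delta/2}$.

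The functions $h$ and $H$ are biharmonic and $\mu>\la$, so
\[
|\bar u|\lesssim r^\la,\qquad|\bar q|+|\Delta\bar\psi|\lesssim r^{\la-1},\qquad|\nabla\bar q|\lesssim r^{\la-2}.
\]
The most singular term of $g$ is $\bar u\cdot\nabla\bar q=O(r^{2\la-2})$, which is in $L^2$ because $\la>\frac12$. So $g$ satisfies the required bounds. Clearly $\bar q(0)=\bar q(T_\rho)=0$.

\emph{Step 5: the perturbation on $[\tau,T_\rho]$.} Let $\vp$ be transported by $\bar u$, with $\vp(\tau)=\vp_0$. The support of $\vp_0$ lies in $\Lambda$, so Lemma \ref{moves} applies at each iteration. The support of $\vp(t)$ thus stays in \eqref{region}, and $\|\nabla\vp\|_\infty\leq e^{Cn}$. The integral of $|\vt|$ outside this support is at most $D$. By \eqref{hardy}, \eqref{K1} and \eqref{dsmall},
\[
\|R\|_1\lesssim\|w/r\|_2\,\|r^{\la-1}\|_2+\|K\vt\|_{H^2}\lesssim\|K\vt\|_{H^2}\lesssim\rho^{9/10}\|\vt\|_1+D.
\]
In particular $\|R\|_1\lesssim\|\vt\|_1$, and \eqref{L1} and \eqref{mid} give $\|\vt\|_1\lesssim B$. Moreover
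\[
\Bigl|\int\vt\,(\dt\vp+u\cdot\nabla\vp)\Bigr|=\Bigl|\int\vt\,w\cdot\nabla\vp\Bigr|\lesssim e^{Cn}B^2\leq\rho B.
\]
By \eqref{defect}, $D'\lesssim D+\rho^{9/10}B$. By \eqref{test}, $\int\vt\vp$ changes by $O(k^{-2}B)$. With \eqref{mid}, we obtain
\[
\|\vt(T_\rho)\|_1\approx B,\qquad D(T_\rho)\lesssim\rho^{9/10}B.
\]

At time $T_\rho$, the particle labelled $z$ has coordinates $(s,p)=M_\rho^n(z)$ and carries the value $\tilde\zeta(z_2)\tilde\chi(s)$ of $\vp$. So $\vp(T_\rho)$ is supported in $E_+\cup E_-$ and has the sign $\pm$ on $E_\pm$. The function $\vp_*=\mathbf 1_{E_+}-\mathbf 1_{E_-}$ therefore satisfies $|2\vp(T_\rho)-\vp_*|\leq1$. Integrating against $\vt(T_\rho)$, we find
\[
\|\vt(T_\rho)\|_1-\int\vt(T_\rho)\vp_*\leq2D(T_\rho)\leq\rho^{5/6}\|\vt(T_\rho)\|_1.
\]
Hence $q(T_\rho)=\vt(T_\rho)$ is prepared at scale $\rho$.
\end{proof}

\section{Passing to the limit $\rho\to0$}\label{s7}

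We prove Theorem \ref{main}(b). Fix a small $\rho_*>0$. For $\rho_0<\rho_*$, the function
\[
\vt_0=B(\rho_0)\,\frac{\mathbf 1_{E_+}-\mathbf 1_{E_-}}{|E_+\cup E_-|}
\]
is prepared at scale $\rho_0$, and $\|\vt_0\|_2\to0$ as $\rho_0\to0$.

Starting from $\vt_0$, we apply Proposition \ref{step} and Lemma \ref{exist} repeatedly, until the scale exceeds $\rho_*$. Afterwards we set $g=0$ and $\bar q=0$, and continue $q$ by Lemma \ref{exist}. The scale is multiplied at each step by a factor between $2$ and $3$. So a scale in $[\rho,3\rho]$ is reached before the time $C/\log(1/\rho)$, for every $\rho\in(\rho_0,\rho_*)$. If $\rho_*$ is small, the whole process takes less time than $T$.

We thus obtain a function $g^{\rho_0}$, bounded in $C^j([0,T];L^2)$ for every $j$ uniformly in $\rho_0$, and two solutions $\bar q^{\rho_0}$ and $q^{\rho_0}$ of \eqref{vort} with initial values $0$ and $\vt_0$. By \eqref{readeq}, a function $\vt$ prepared at scale $\rho$ satisfies $\|\nabla K\vt\|_\infty\gtrsim\rho^2B(\rho)$. Consequently
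\begin{equation}\label{sep}
\sup_{t\leq C/\log(1/\rho)}\|u^{\rho_0}(t)-\bar u^{\rho_0}(t)\|_\infty\gtrsim\rho^2B(\rho)\qquad\text{for }\rho_0<\rho<\rho_*.
\end{equation}

By Lemma \ref{exist}, both vorticities are bounded in $L^\infty(0,T;L^2)$. By \eqref{vort}, their time derivatives are bounded in $L^\infty(0,T;H^{-1})$. Along a sequence $\rho_0\to0$, they converge weakly in $L^2$, uniformly in time, and $g^{\rho_0}$ converges in the same sense to some $g\in C^\infty([0,T];L^2)$. The operator $\nabla K$ is compact from $L^2$ to $C(\overline\Om)$, so the velocities converge uniformly on $[0,T]\times\overline\Om$.

We can therefore pass to the limit in \eqref{vort} and in \eqref{sep}. The limits $u$ and $\bar u$ solve \eqref{vort} with the same $g$, with zero initial data and zero circulations. They differ somewhere in $(0,C/\log(1/\rho)]$ for every $\rho<\rho_*$.

It remains to recover the force. Let $f$ be the orthogonal gradient of the Newtonian potential of $g$, extended by zero outside $\Om$. Add to it a combination of point vortex fields centered in the holes, so that $f_1=\dots=f_I=0$. The map $g\mapsto f$ is linear and bounded from $L^2$ to $H^1(\Om)$. Thus $f\in C^\infty([0,T];H^1(\Om))$, and $u$ and $\bar u$ are two solutions of \eqref{sg}--\eqref{bc} with this force and $u_0=0$. Theorem \ref{main} is proved.\qed

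\end{document}
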